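# Degrees of the discriminant of complete intersections in a smooth projective variety

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $K$ is an algebraically closed field of characteristic $p>0$.

Benoist [Ben] computed the degrees of the discriminant of complete intersections in $\mathbb P^N$. They are the same as in characteristic $0$, up to a factor $2$ when $p=2$. We replace $\mathbb P^N$ by an arbitrary smooth projective variety. Chern classes then give the degrees only up to a common factor, which may be large, and our purpose is to control that factor.

### 1.1. Statement of the main theorem

Let $X\subset\mathbb P^N$ be a smooth connected projective variety of dimension $r\ge1$, with hyperplane class $H$. Fix $1\le c\le r+1$ and $d_1,\dots,d_c\ge1$, and put $e_i=d_i-1$ and $n=r-c$. In $V=\bigoplus_iH^0(\mathbb P^N,\mathcal O(d_i))$, let $D$ be the set of $F=(F_1,\dots,F_c)$ such that $X\cap\{F=0\}$ is not smooth of codimension $c$ in $X$. It is closed and irreducible (§2.1). When it is a hypersurface, let $\Delta$ be its reduced equation and $\deg_i$ the degree of $\Delta$ in the coefficients of $F_i$. Set
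$$\nu_i=\int_X\frac{c(\Omega_X)\prod_{k\ne i}d_kH}{(1-d_iH)\prod_{k=1}^c(1-d_kH)},\qquad 
\mu_0=\begin{cases}2&\text{if $p=2$ and $n$ is even,}\\1&\text{otherwise.}\end{cases}$$

When we call $X$ a *complete intersection*, we mean that it is cut out by $m=N-r\ge0$ forms $G_j$ of degrees $a_j\ge2$. We then write $b_j=a_j-1$. The $G_j$ are never assumed to be general.

**Theorem 1.1.** *Suppose that $D$ is a hypersurface, and let $\mu$ be the length of the singular scheme of its general member. Then*
$$\deg_i=\nu_i/\mu\qquad(1\le i\le c),$$
*and the following hold.*

*(i) If some $d_i\ge2$, or if $n=-1$, then $\mu=\mu_0$.*

*(ii) If $c\ge2$, or if $X$ is a complete intersection, then the general member of $D$ has exactly one singular point, and $\mu$ is a power of $p$.*

*(iii) Let $X$ be a complete intersection with some $a_j\not\equiv1\pmod p$. If $m=1$, or if fewer than $c$ of the $a_j$ are divisible by $p$, then $\mu=\mu_0$.*

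Let $h_k$ denote the complete homogeneous symmetric polynomial of degree $k$. For a complete intersection $X$ we have
$$\nu_i=\prod_ja_j\cdot\prod_{k\ne i}d_k\cdot h_{n+1}(b_1,\dots,b_m,e_1,\dots,e_c,e_i).\tag{1}$$
In that case $D$ is a hypersurface as soon as $m\ge1$.

The congruence condition in (iii) cannot be omitted.

**Theorem 1.2.** *Suppose that all $d_i=1$, $n\ge0$ and $m\ge1$. Let $q$ be the largest power of $p$ dividing every $b_j$, and assume $q>1$. Then some smooth complete intersection of multidegree $(a_j)$ has $\mu\ge q^{n+1}$. If $m=1$, then $\mu$ divides $q^{n+1}$ for every smooth $X$, with equality for the Fermat hypersurface.*

*Remark 1.3.* In characteristic $0$ one has $\mu=1$, and the formula is known; see [GKZ] and [ALS]. Part (i) is a routine consequence of Katz's argument on Lefschetz pencils [Kat]. The substance of Theorem 1.1 lies in (ii) and (iii).

For $c=d_1=1$, the number $\mu$ is the degree of the map from the conormal variety to the dual variety. In that setting, Kaji [Kaj] proved uniqueness of the point of contact for curves of genus at least $2$, and Pardini [Pa] proved (iii) for plane curves with $p\neq 2$. Kleiman and Piene [KP] conjectured that the Gauss map of a smooth complete intersection is generically injective, and Noma [No] proved this for those of general type and dimension at least $3$. That statement concerns tangent spaces, and is weaker than (ii), which concerns tangent hyperplanes.

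*Remark 1.4.* Take all $d_i=1$, $n\ge 0$ and $(p,n)\ne(2,0)$. The natural complete statement is that $\mu=\mu_0$ for every smooth $X$ of multidegree $(a_j)$ if and only if some $a_j\not\equiv1\pmod p$. The theorems above prove it for all hypersurfaces, for $1\le m<c$, and for $p\nmid\deg X$. We have not settled it when $m\ge2$ and at least $c$ of the $a_j$ are divisible by $p$. There we only prove that $\mu$ is a power of $p$.

The theorem also describes how the universal discriminant specializes. Let $\Delta_{\mathbb Z}$ be the irreducible integral discriminant of multidegree $(a_1,\dots,a_m,d_1,\dots,d_c)$ in $\mathbb P^N$.

**Theorem 1.5.** *Let $G=(G_1,\dots,G_m)$ define any smooth complete intersection $X$ over $K$, and suppose that $D$ is a hypersurface. Then $\Delta_{\mathbb Z}(G,\cdot)$ is the $\mu$-th power of an irreducible polynomial. In particular the exponent is a power of $p$, and it equals $\mu_0$ in cases (i) and (iii).*

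### 1.2. Some examples

*Example 1.6.* Let $X=\mathbb P^N$. The polynomial $h_{n+1}(e_1,\dots,e_c,e_i)$ is the divided difference of $t^{N+1}$ at $e_1,\dots,e_c,e_i$. So (1) gives the partial degrees of [Ben, Théorème 1.3], and Theorem 1.5 becomes [Ben, Théorème 1.7].

*Example 1.7.* Let $c=d_1=1$. If $p\nmid a-1$, the dual of every smooth hypersurface of degree $a$ and dimension $r$ has degree $a(a-1)^r/\mu_0$. Thus every smooth quintic threefold in characteristic $5$ has a dual of degree $320$. Likewise, every smooth surface of multidegree $(2,3)$ in characteristic $7$ has a dual of degree $42$. In both cases $p$ divides $\nu_1$, so divisibility alone does not exclude inseparability.

*Example 1.8.* Let $k$ be a positive multiple of $p$, and let $X\subset \mathbb P^3$ be the smooth curve $(1:t:t^k:t^{k+1})$. The hyperplanes tangent at $t_0\neq0$ correspond to the polynomials $(t^k-t_0^k)(\alpha+\beta t)$, so $\mu=k$ for $c=d_1=1$. Hence (ii) fails without its hypothesis.

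### 1.3. Strategy of the proof

Section 2 computes $\mu\deg_i$ and proves (i). After that, all the $F_i$ may be taken linear.

Section 3 proves (ii). For most complete intersections we adapt Kaji's argument on ruled surfaces to the curves lying over plane sections of the dual variety. Intersections of quadrics escape that argument, and we treat them through the linear spaces they contain. An arbitrary $X$ with $c\ge2$ is then reduced to hypersurfaces and surfaces.

Section 4 proves (iii) by showing that the singular point is an ordinary double point. This uses a nonzero cohomology class in general, and the socle of an Artinian complete intersection for hypersurfaces.

## 2. The discriminant cycle

### 2.1. Notation

Write $(x,y)$ for the points of the bundle of lines in $\bigoplus\mathcal O_X(-d_i)$. Let $W$ be the scheme of triples $(x,y,F)$ such that
$$F_1(x)=\dots=F_c(x)=0,\qquad \sum_i y_i\,dF_i(x)=0\ \text{ on }T_xX.$$
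These are $r+c$ independent linear conditions on $F$. So $W$ is smooth and irreducible of dimension $\dim V-1$. The image of the projection $\pi:W\to V$ is $D$.

We call $\pi^{-1}(F)$ the *singular scheme* of $F$. If $D$ is a hypersurface, then $\mu$ is the degree of $W\to D$.

Suppose that the $dF_k$, $k\ne i$, are independent on $T_xX$. Then $X_i=X\cap\{F_k=0,\ k\ne i\}$ is smooth of dimension $n+1$ at $x$. Eliminating $y$ identifies the singular scheme near $x$ with $\{f=df=0\}$, where $f=F_i|_{X_i}$.

We call the point *ordinary* if the quadratic part of $f$ is ordinary, meaning that it vanishes on no nonzero vector in the radical of its polar form. This is an open condition on $W$. The singular scheme has length $\mu_0$ at an ordinary point. Indeed, the polar form is nondegenerate unless $p=2$ and $n$ is even. In that case $n$ of the partial derivatives eliminate all variables but one, say $z$, and the remaining ideal is $(z^2)$.

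We will often use the following **reduction**. Let $I\subset\{1,\dots,c\}$ be nonempty. Then $W$ dominates the space of $(F_k)_{k\notin I}$. Its general fibre is the variety $W$ attached to the degrees $(d_i)_{i\in I}$ and to $X'=X\cap\{F_k=0,\ k\notin I\}$. By Bertini, $X'$ is smooth, and it is connected if $\dim X'>0$. To study the general singular scheme, we may therefore replace $X$ by $X'$ and keep only the equations indexed by $I$. This does not change $n$. If the discarded equations are linear, it does not change the multidegree of a complete intersection.

**Lemma 2.1.** *If $\pi$ is generically unramified, then $\mu=1$.*

*Proof.* Differentiating the equations $F_i(x)=0$ shows that the image of $d\pi$ at $(x,y,F)$ lies in the hyperplane $\{F':\sum y_iF'_i(x)=0\}$. At a general point, this hyperplane is therefore the tangent space of $D$ at $F$. It determines $(x,y)$. ∎

### 2.2. The degree of the cycle

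**Proposition 2.2.** *If $D$ is a hypersurface, then $\mu\deg_i=\nu_i$. Otherwise $\nu_i=0$.*

*Proof.* Take $F$ and $F_i'$ general, and consider the line $\ell=\{(F_1,\dots,F_i+tF'_i,\dots,F_c)\}$. It avoids any given subset of codimension $2$ in $V$.

If $D$ is not a hypersurface, then $\pi^{-1}(\ell)$ is empty. Otherwise $\ell\cap D$ has length $\deg_i$ and lies in the open subset of $D$ over which $\pi$ is finite and flat. Then $\pi^{-1}(\ell)$ has length $\mu\deg_i$.

On the other hand, $\pi^{-1}(\ell)$ is the zero scheme of a section of $J^1(\mathcal O_{X_i}(d_i))\boxtimes\mathcal O(1)$ on $X_i\times\mathbb P^1$, where $J^1$ is the bundle of $1$-jets. There is no zero at $t=\infty$. Its length is thus
$$\int_{X_i}c_{n+1}\big(J^1(\mathcal O(d_i))\big)=\int_{X_i}\frac{c(\Omega_{X_i})}{(1-d_iH)^2}=\nu_i.\qquad∎$$

For a complete intersection, $c(\Omega_X)=(1-H)^{N+1}/\prod(1-a_jH)$. Let $u$ be the list of $N-n+1$ arguments in (1). Then
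$$\frac{(1-t)^{N+1}}{\prod_l(1-(1+u_l)t)}=\sum_{k\ge0}h_k(u)\,t^k(1-t)^{n-k}.$$
The coefficient of $t^{n+1}$ is $h_{n+1}(u)$, which proves (1). If $m\ge1$, then $\nu_i>0$, so $D$ is a hypersurface.

### 2.3. Nonlinear equations

**Proposition 2.3.** *If some $d_i\ge2$, or if $n=-1$, the general singular scheme is supported at one point, which is ordinary.*

*Proof.* Reduce to $c=1$. If $n=-1$, then $X$ becomes a finite reduced set, and a general form vanishing at one of its points misses the others.

Otherwise we may assume $d_1\ge2$. The case where $X$ is linear is treated in [Ben, §4.2], so suppose that it is not. Fix a general $x\in X$, and let $V_x$ be the space of forms whose restriction to $X$ is singular at $x$. It contains the multiples of all products of two linear forms vanishing at $x$. So its general member is ordinary at $x$.

The same products show that being singular at $x'\ne x$ imposes $r+1$ conditions on $V_x$ if $x\notin T_{x'}X$, and at least $r$ conditions otherwise. The points $x'$ with $x\in T_{x'}X$ form a proper closed subset of $X$. Hence the general member of $V_x$ has no other singular point. ∎

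## 3. Uniqueness of the singular point

In this section all $d_i=1$ and $n\ge0$. Put $E=K^{N+1}$. Let $C$ be the conormal variety of $X$, consisting of the pairs $(x,\xi)$ with $\xi\in\mathbb P(E^*)$ tangent to $X$ at $x$. It is smooth of dimension $N-1$. Its image in $\mathbb P(E^*)$ is the dual variety $X^\vee$, and $\zeta$ denotes the hyperplane class of $\mathbb P(E^*)$.

### 3.1. Complete intersections

**Proposition 3.1.** *If $X$ is a complete intersection with $m\ge1$, then $C\to X^\vee$ is generically injective.*

Here $C$ is the bundle of lines in $\bigoplus\mathcal O_X(-b_j)$, with $\xi=\sum y_j\,dG_j(x)$. So $\zeta$ is ample on $C$, the map $C\to X^\vee$ is finite, and on $C$ we have
$$\zeta^{N-1}=\deg X\cdot h_r(b),\qquad H\zeta^{N-2}=\deg X\cdot h_{r-1}(b).\tag{2}$$

Until the end of §3.2, suppose for a contradiction that the general fibre has $s\ge2$ points. Let $Z$ be the normalization of $X^\vee$ in a normal closure of $K(C)/K(X^\vee)$, and let $\mathfrak G$ be the automorphism group of that closure. There are $s$ morphisms $\varphi_i=(x_i,\xi):Z\to C$ over $X^\vee$. They are finite and surjective, and $\mathfrak G$ permutes them transitively. Put $H_i=x_i^*H$.

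By going-down, every component of the preimage under $\varphi_i$ of an irreducible subvariety maps onto that subvariety. We use this without further comment.

**Lemma 3.2.** *On $C$ one has $\zeta^{N-1}\le2H\zeta^{N-2}$. The inequality is strict if $x_1$ and $x_2$ agree at some point of $Z$.*

*Proof.* Choose $z_0\in Z$, with $x_1(z_0)=x_2(z_0)$ if possible. Consider the pairs $(z,U)$, where $\xi(z)\ne\xi(z_0)$ and $U\subset E^*$ is a $3$-dimensional space containing $\xi(z)$ and $\xi(z_0)$. They form an irreducible variety of dimension $2N-3$, while the spaces $U$ form one of dimension $2N-4$.

For a general pair, $x_1(z)$ and $x_2(z)$ are independent as functionals on $U$. Indeed, $\xi(z_0)$ does not vanish at $x_1(z)$, and the third generator of $U$ can be chosen to vanish at $x_1(z)$ but not at $x_2(z)$.

For general $U$, the set $\Gamma=\xi^{-1}(\mathbb P(U))$ is therefore a curve through $z_0$, and this independence holds generically on each component. The class $\zeta^{N-2}$ is a positive combination of those components. On $\Gamma$, evaluation gives a map of rank two bundles
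$$(U\otimes\mathcal O)/\mathcal O(-\zeta)\longrightarrow\mathcal O(H_1)\oplus\mathcal O(H_2).$$
Its determinant is a section of $\mathcal O(H_1+H_2-\zeta)$ that vanishes on no component. It vanishes at $z_0$ if $x_1(z_0)=x_2(z_0)$. Since $H_1\zeta^{N-2}=H_2\zeta^{N-2}$, the lemma follows. ∎

Let $b_1$ be the largest of the $b_j$. We have $h_r(b)=b_1h_{r-1}(b)+h_r(b_2,\dots,b_m)$. By (2), Lemma 3.2 gives a contradiction unless $X$ is a cubic hypersurface or an intersection of quadrics.

For a cubic hypersurface, equality holds in Lemma 3.2. Let $z$ be general. The line $\ell$ through $x_1(z)$ and $x_2(z)$ is tangent to $X$ at both points, so it lies in $X$. On $\ell$, the partial derivatives of $G_1$ form a base-point-free system of quadratic forms that does not separate these two points. They therefore define a separable double cover of a line, with involution $\sigma$.

The curve $\{(u,\sigma u)\}\subset C\times_{X^\vee}C$ passes through $(\varphi_1(z),\varphi_2(z))$. The only component of this fibre product through that point is $(\varphi_1,\varphi_2)(Z)$, so it contains the curve. Since $\sigma$ has a fixed point, $x_1$ and $x_2$ agree somewhere on $Z$. This contradicts Lemma 3.2.

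### 3.2. Intersections of quadrics

Now let all $a_j=2$. For $y\in K^m$, let $B_y$ be the polar form of $\sum y_jG_j$, and write $B_y(x)$ for the linear form $B_y(x,\cdot)$. Then $C=X\times\mathbb P^{m-1}$ and $\xi=B_y(x)$. Smoothness means that
$$B_y(x)\ne0\quad\text{for }x\in X,\ y\ne0.\tag{3}$$
Write $x\perp x'$ if $B_y(x,x')=0$ for all $y$. For points of $X$, this says that their span lies in $X$.

In this subsection, $y_i:Z\to\mathbb P^{m-1}$ denotes the second coordinate of $\varphi_i$, and $\eta_i$ the pull-back of the hyperplane class by $y_i$. The classes $H_i$ and $\eta_i$ are nef, and $H_i+\eta_i=\zeta$. Numerical equivalence is written $\equiv$.

We first note that
$$T_xX=T_{x'}X\ \Longrightarrow\ x=x'.\tag{4}$$
Indeed, in this situation $x\perp x'$, and $B_y(x')=B_{Ay}(x)$ for some endomorphism $A$ of $K^m$. If $Ay=ty$ with $y\neq 0$, then $B_y(x'-tx)=0$, so $x'=tx$ by (3). This settles $m=1$, and we assume $m\ge2$ from now on.

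**Lemma 3.3.** *(a) No nonzero $v\in E$ satisfies $B_y(v)=0$ for all $y$.*

*(b) Let $\mathfrak B$ be the projective scheme of nonzero pairs of linear maps $\psi,\psi':K^m\to E$, up to a common scalar, whose images lie in the cone over $X$ and which satisfy $B_y(\psi(y'))=B_{y'}(\psi'(y))$ for all $y,y'$. Then the images of the maps $\psi$ are not dense in $X$.*

*Proof.* For $l>k\ge1$, the series
$$(1-t)^{-k}(1+t)^{-l}=(1-t)^{l-k}(1-t^2)^{-l}$$
has no zero coefficient, as one sees on replacing $t$ by $-t$. Let $\widehat T=\ker(E\otimes\mathcal O_X\to\mathcal O_X(1)^m)$ be the affine tangent bundle, of rank $r+1$.

(a) Such a $v$ is not in $X$, so it gives a subbundle $\mathcal O\oplus\mathcal O(-1)\subset\widehat T$. The quotient has rank $r-1$ and total Chern class $(1-H)^{-1}(1+H)^{-m}$. Its $r$-th Chern class is nonzero, which is absurd.

(b) Every $\psi$ is injective. Indeed, if $\psi(y')=0$ with $y'\ne0$, then (3) gives $\psi'=0$ and then $\psi=0$.

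If the images are dense, $\mathfrak B$ contains a subvariety $\mathfrak B'$ of dimension $r-m+1$. Let $\alpha,\beta$ be the hyperplane classes on $\mathfrak B'\times\mathbb P^{m-1}$, and map this product to $X$ by $\psi(y')$. The images of the $\psi$ form a subbundle $\mathcal O(-\alpha)^m$ of the pull-back of $\widehat T$. The quotient has rank less than $r$ and total Chern class $(1-\alpha)^{-m}(1+\alpha+\beta)^{-m}$.

In degree $r$, only the monomial $\alpha^{r-m+1}\beta^{m-1}$ survives. Its coefficient is $\binom{-m}{m-1}$ times a coefficient of $(1-t)^{-m}(1+t)^{-(2m-1)}$. This is nonzero, which is again absurd. ∎

**Lemma 3.4.** *For $k\ne1$, the map $y_k$ is nonconstant on every component of a general fibre of $x_1$.*

*Proof.* Suppose not. Then the image of $(x_1,y_k)$ has dimension $r$. Let $\widetilde X$ be its normalization. Together with $y_1$, we get a finite surjection $g:Z\to\widetilde X\times\mathbb P^{m-1}$. The class
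$$\lambda=H_1-\eta_k=H_k-\eta_1$$
comes from $\widetilde X$. It is nef, because it agrees with $H_k$ on $g^{-1}(\widetilde X\times\{y\})$.

Let $z$ be general, and let $P$ be a component through $z$ of a fibre of $x_k$. It has dimension $m-1$. Since $H_k=\lambda+\eta_1$ is trivial on $P$, both $\lambda$ and $\eta_1$ are numerically trivial there. So the image $P'$ of $P$ in $\widetilde X$ has dimension $m-1$.

Let $S$ be a component of $g^{-1}(P'\times\mathbb P^{m-1})$ through $z$. It has dimension $2m-2$, and on it
$$H_1\equiv\eta_k,\qquad H_k\equiv\eta_1,\qquad\zeta\equiv\eta_1+\eta_k.$$
Thus $(y,y')=(y_1,y_k):S\to(\mathbb P^{m-1})^2$ is finite and surjective. Moreover $x_1$ is algebraic over $K(y')$, and $x_k$ is algebraic over $K(y)$.

The affine coordinates of $\xi=B_y(x_1)=B_{y'}(x_k)$ therefore lie in both $\overline{K(y')}(y)$ and $\overline{K(y)}(y')$. These fields are linearly disjoint over $K(y,y')$, so $\xi$ is a rational function of $(y,y')$. Its graph is finite over $(\mathbb P^{m-1})^2$, so it is a morphism. It has bidegree $(1,1)$, hence is given by a bilinear map $\Xi:K^m\times K^m\to E^*$.

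For general $y'$, the injective linear maps $y\mapsto\Xi(y,y')$ and $y\mapsto B_y(x_1)$ are pointwise proportional, hence proportional. By Lemma 3.3(a), $\Xi(y,y')=B_y(\psi(y'))$ for a unique linear map $\psi$, and $x_1=\psi(y')$ on $S$. Symmetrically, $\Xi(y,y')=B_{y'}(\psi'(y))$ with $x_k=\psi'(y)$. The image of $\psi$ contains the general point $x_1(z)$, contradicting Lemma 3.3(b). ∎

**Lemma 3.5.** *Let $\Gamma\subset Z$ be an irreducible curve and $U\to E^*$ a linear map with $\dim U=2$. Suppose that a line subbundle $\mathcal A\subset U\otimes\mathcal O_\Gamma$ of degree $-\zeta\cdot\Gamma$ annihilates $x_i$, and that $U$ does not annihilate $x_i$ identically on $\Gamma$. Then $\eta_i\cdot\Gamma=0$.*

*Proof.* Evaluation gives a nonzero map $(U\otimes\mathcal O)/\mathcal A\to\mathcal O(H_i)$. So $H_i\cdot\Gamma\ge\zeta\cdot\Gamma$. ∎

**Lemma 3.6.** *One has $x_1\perp x_k$ on $Z$ for every $k$. Moreover $r\ge3$.*

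*Proof.* Suppose that $x=x_1(z)$ is not orthogonal to $x_k(z)$ for general $z$. Let $U\subset K^m$ be a general plane containing $y_1(z)$, mapped to $E^*$ by $y\mapsto B_y(x)$. Let $\Gamma$ be a curve through $z$ with $\varphi_1(\Gamma)=\{x\}\times\mathbb P(U)$.

Lemma 3.5, with $\mathcal A=\mathcal O(-\eta_1)$, shows that $y_k$ is constant on $\Gamma$. As $U$ varies, these curves through $z$ are dense in a component of $x_1^{-1}(x)$. This contradicts Lemma 3.4.

Thus $X$ is covered by lines. It is not a curve. It is not a surface either, since a line on it would have self-intersection $1-m<0$. ∎

By the Grothendieck–Lefschetz theorem, we now have $\operatorname{Pic}X=\mathbb ZH$.

**Lemma 3.7.** *Let $Y$ be either $X$ or a linear subspace of $X$ of positive dimension. Let $Z_Y$ be a component of $\varphi_1^{-1}(Y\times\mathbb P^{m-1})$ on which the $\varphi_i$ are pairwise distinct, and let $I=\{i:x_i(Z_Y)\subset Y\}$. If $|I|\ge2$, then on $Z_Y$*
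$$\sum_{i\in I}\eta_i\equiv\frac{|I|(m-1)}{\dim Y+m-1}\,\zeta.$$

*Proof.* For $i\in I$, the map $\varphi_i$ sends $Z_Y$ onto $Y\times\mathbb P^{m-1}$. The stabilizer $\mathfrak G_1$ of $\varphi_1$ is transitive on the components of $\varphi_1^{-1}(Y\times\mathbb P^{m-1})$. Hence the stabilizer $\mathfrak G_Y$ of $Z_Y$ is transitive on $I$.

The decomposition group $\mathfrak G_Y\cap\mathfrak G_1$ is transitive on the general fibres of $\varphi_1|_{Z_Y}$, and it fixes $\sum_I\eta_i$. Taking a norm shows that this class comes numerically from $Y\times\mathbb P^{m-1}$. Thus $\sum_I\eta_i\equiv\alpha H_1+\beta\eta_1$ with $\alpha,\beta\in\mathbb Q$. Applying $\mathfrak G_Y$ gives $(\alpha-\beta)(H_1-H_i)\equiv0$ for $i\in I$.

If $H_1\equiv H_i$, then $x_i$ is locally constant on the fibres of $x_1$. Every hyperplane tangent at $x_1$ is then tangent at $x_i$, and (4) gives $i=1$. So $\alpha=\beta$. Intersecting with $\zeta^{\dim Y+m-2}$ gives the value of $\alpha$. ∎

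*End of the proof of Proposition 3.1.* Lemma 3.7 with $Y=X$ gives
$$\sum_{i=1}^s\eta_i\equiv\frac{s(m-1)}{r+m-1}\,\zeta.\tag{5}$$
Let $z$ be general, and let $L\subset X$ be a maximal linear subspace through $x_1(z)$. Then $1\le\dim L<r$. Take $Z_L$ through $z$, and define $I$ as in the lemma.

Let $w\in Z_L$ be general. For $i\notin I$, maximality of $L$ shows that $x_i(w)$ is not orthogonal to all of $L$. So for general $u\in L$ and $y\in K^m$, we have $B_y(u,x_i(w))\ne0$ for all $i\notin I$.

Let $U\subset E$ be spanned by $u$ and $x_1(w)$, and map it to $E^*$ by $B_y$. Let $\Gamma\subset Z_L$ be a curve through $w$ with $\varphi_1(\Gamma)=\mathbb P(U)\times\{y_1(w)\}$. By Lemma 3.6, we may apply Lemma 3.5 with $\mathcal A=\mathcal O(-H_1)$. Thus $\eta_i\cdot\Gamma=0$ for all $i\notin I$. We also have $\eta_1\cdot\Gamma=0$, so (5) forces $|I|\ge2$.

By (5) and Lemma 3.7, $\sum_{i\notin I}\eta_i$ is numerically a multiple of $\zeta$ on $Z_L$. It has degree $0$ on $\Gamma$, so it is numerically trivial. Hence each $y_i$ with $i\notin I$ is constant on $Z_L$.

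But $Z_L$ contains a component of the general fibre $x_1^{-1}(x_1(z))$. Lemma 3.4 therefore gives $|I|=s$. Comparing Lemma 3.7 with (5) yields $\dim L=r$, a contradiction. ∎

### 3.3. Arbitrary ambient varieties

**Proposition 3.8.** *Let $X$ be any smooth connected projective variety. If $c\ge2$ and $D$ is a hypersurface, then $\pi$ is generically injective.*

We need an auxiliary statement on dual varieties.

**Lemma 3.9.** *If $X^\vee$ has codimension at least $2$, then $C\to X^\vee$ is generically smooth.*

*Proof.* We use the singular support $SS$ of constructible complexes of $\mathbb F_\ell$-sheaves, for a prime $\ell\ne p$. It has the following properties [Bei, §§1–3].

- It is local, and in a distinguished triangle each singular support lies in the union of the other two.
- For a nonzero locally constant sheaf on a smooth connected closed subvariety, it is the conormal bundle.
- The Radon transform preserves its projectivization, viewed in the incidence variety of $\mathbb P(E)\times\mathbb P(E^*)$.

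Let $\mathcal R$ be the Radon transform of the constant sheaf on $X$. The projectivization of $SS(\mathcal R)$ is $C$.

Up to a shift, $\mathcal R$ is the derived direct image of the constant sheaf on the universal hyperplane section of $X$. So each of its cohomology sheaves $\mathcal H$ is locally constant on the complement $j:U\hookrightarrow\mathbb P(E^*)$ of $X^\vee$. By purity $U$ is simply connected, so $j_*j^*\mathcal H$ is constant. The kernel and cokernel of $\mathcal H\to j_*j^*\mathcal H$ are supported on $X^\vee$, and are locally constant on a dense smooth open subset of it.

Over a dense open subset of $X^\vee$, the variety $C$ thus lies in the projectivized conormal bundle of $X^\vee$. Both are irreducible of dimension $N-1$, so they coincide there. ∎

*Proof of Proposition 3.8.* Reduce to $c=2$, so that $r\ge2$. We may assume that $X$ spans $\mathbb P^N$. It is not linear, since $D$ is a hypersurface.

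A general member of $D$ is $X\cap\Lambda$ with $\Lambda=\Pi\cap\Pi_0$. Here $\Pi$ is a general hyperplane tangent at a general point $x$, and $\Pi_0$ is a general hyperplane through $x$. The points of its singular scheme are the pairs $(x',\Pi')\in C$ with $x'\in\Lambda\subset\Pi'$.

Suppose first that $X^\vee$ is not a hypersurface. By Lemma 3.9, the singular scheme of $X\cap\Pi$ is smooth of positive dimension at $x$. It meets $\Pi_0$ in a finite set, so it is a curve there, transverse to $\Pi_0$. The Hessian at $x$ is then nondegenerate on $T_xX\cap\Pi_0$, and Lemma 2.1 applies.

Now let $X^\vee$ be a hypersurface, so that $\Pi$ is tangent at finitely many points. Suppose that there is a second pair $(x',\Pi')$. As $\Pi_0$ is general, we have $x'\ne x$ and $\Pi'\ne\Pi$, so $\Lambda=\Pi\cap\Pi'$.

With $x$ and $\Pi$ fixed, $\Lambda$ depends on $N-2$ parameters. The pairs $(x',\Pi')$ therefore fill a divisor of $C$. This divisor must be the whole preimage of a component $\Gamma$ of $X\cap\Pi$. Hence $x\in T_{x'}X$ for all $x'\in\Gamma$. For general $x$, only finitely many prime divisors have this property. Letting $\Pi$ vary, we conclude that $\Gamma\subset T_xX$.

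If $X$ is a hypersurface, the reduction to $c=1$ and Proposition 3.1 finish the proof. Otherwise $X\cap\Pi$ also has a component outside $T_xX$. Being connected and reducible, it is singular in dimension at least $r-2$. So $r=2$ and $N\ge4$.

We use Zak's theorem that the Gauss map of a smooth nonlinear variety is finite [Za, I.2.8]. The plane curve $\Gamma$ is not a line. A line through $x$ would lie in $\Pi_0$, which is general. Along a line not through $x$, the tangent plane would be constantly $T_xX$. So $\Gamma$ spans $T_xX$. As $x$ varies, we obtain a two-dimensional family of curves $\Gamma$, with finitely many in any plane. Infinitely many of them pass through a general point $u\in X$, so $\Gamma^2\ge1$.

Suppose that two general tangent planes meet in a line. Since $X$ lies in no $\mathbb P^3$, all tangent planes then contain a fixed line. The curves through $u$ would all lie in one plane, which is impossible. So two general curves of the family meet in at most a reduced point, and $\Gamma^2=1$.

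The curves through $u$ therefore have distinct tangent directions at $u$. An irreducible one-parameter family of them is thus parametrized by a rational curve, and its members are linearly equivalent. On a general $\Gamma$ they cut distinct, linearly equivalent divisors of degree $1$. So $\Gamma\simeq\mathbb P^1$ is a conic, and the Hodge index theorem gives $\deg X\le4$.

The line $xx'\subset\Lambda$ is tangent to $X$ at both $x$ and $x'$. It therefore contains the whole finite scheme $X\cap\Lambda$. But this scheme is a hyperplane section of a smooth connected curve spanning $\Pi_0$, so it spans $\Lambda$. Hence $N=3$, a contradiction. ∎

## 4. Computation of $\mu$

In §§4.1 and 4.2, all $d_i=1$, $n\ge0$, and $X$ is a complete intersection with $p\nmid b_1$. Let $M=(\partial_i\partial_kG_1)$. By Taylor's formula, the quadratic part at $x$ of the linear form $dG_1(x)$ restricted to $X$ is, up to sign, the quadratic term of $G_1$ at $x$ restricted to $T_xX$. Its polar form is the restriction of $M(x)$.

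### 4.1. The rank of the Hessian

**Proposition 4.1.** *Let $m_0$ be the number of $a_j$ divisible by $p$. For general $x$, the form $M(x)$ has rank at least $r-m_0$ on $T_xX$. If $m_0<c$, the general point of $W$ is ordinary.*

*Proof.* Write $\Omega=\Omega_{\mathbb P^N}$, and let $\theta\in H^1(\Omega)$ be the class of the Euler sequence. Choose forms $\omega_{ji}$ with $G_j=\sum_ix_i\omega_{ji}$, and put $\omega_j=\sum_i\omega_{ji}\,dx_i$. This is a section of $\Omega(a_j)$ on $\{G_j=0\}$. If $p\nmid a_j$, take $\omega_j=dG_j/a_j$. We claim that
$$\omega_1\wedge\dots\wedge\omega_m\wedge\theta^r\ne0\quad\text{in }H^r\big(X,\Omega^N(\textstyle\sum a_j)|_X\big).\tag{6}$$

The forms $\omega_j-G_j\,dx_i/x_i$ are local lifts of $\omega_j$ to $\mathbb P^N$. So the connecting map for the divisor $G_j=0$ in $\{G_1=\dots=G_{j-1}=0\}$ sends $\omega_j$ to $\pm\theta$. Applying these maps for $j=m,\dots,1$ takes the class in (6) to $\pm\theta^N$. This generates $H^N(\mathbb P^N,\Omega^N)$, which proves (6).

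Let $\widehat T\subset E\otimes\mathcal O_X$ be the kernel of $dG_1,\dots,dG_m$, and let $\widehat T'$ be the kernel of $dG_2,\dots,dG_m$. Euler's identity gives $M(v,x)=b_1\,dG_1(v)$. So $M$ maps the exact sequence
$$0\to\widehat T(1-b_1)\to\widehat T'(1-b_1)\to\mathcal O_X(1)\to0$$
to the Euler sequence $0\to\Omega(1)|_X\to E^*\otimes\mathcal O_X\to\mathcal O_X(1)\to0$, acting by $b_1$ on the right.

If $\varepsilon\in H^1(X,\widehat T(-b_1))$ is the class of the first sequence, then $M(\varepsilon)=b_1\theta$. Therefore $\bigwedge^rM(\varepsilon^r)=b_1^r\theta^r$. By (6), the bundle map $\omega_1\wedge\dots\wedge\omega_m\wedge\bigwedge^rM$ is nonzero.

At a general point, $M(\widehat T)$ and the $\omega_j$ thus span the fibre of $\Omega$. At most $m_0$ of the $\omega_j$ have nonzero image in $\Omega_X$. This gives the bound on the rank.

If $m_0<c$, the rank is at least $n+1$. So the quadratic form is ordinary on some $(n+1)$-dimensional subspace of $T_xX$. Take $F_1=dG_1(x)$, and let $F_2,\dots,F_c$ be linear forms through $x$ cutting out that subspace. This gives an ordinary point of $W$, and the condition is open. ∎

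### 4.2. Hypersurfaces

For hypersurfaces, the restriction on $m_0$ can be removed.

**Proposition 4.2.** *If $m=1$, the general point of $W$ is ordinary.*

*Proof.* Reduce to $c=1$, and write $G=G_1$. Choose coordinates so that $x_0=0$ is transverse to $X$, and put $\xi_i=\partial_iG$ for $1\le i\le N$. Then $G,\xi_1,\dots,\xi_N$ have no common projective zero. So $\xi=(\xi_1,\dots,\xi_N)$ is a regular sequence in the domain $R=K[x_0,\dots,x_N]/(G)$. Let $J=(\xi)\subset R$. Since $\operatorname{gr}_JR$ is a polynomial ring over $R/J$, a homogeneous polynomial over $R$ that vanishes at $\xi$ has all its coefficients in $J$.

Let $M'=(M_{ik})_{1\le i,k\le N}$, with adjugate $A$. On the chart $x_0=1$, the tangent space of $X$ is $\ker\xi$. The discriminant of $M'$ on it is $\xi^{\mathsf T}A\xi$, up to a unit. Suppose that no point is ordinary. We claim that all entries of $A$ lie in $J$.

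- If $p\ne2$, then $\xi^{\mathsf T}A\xi=0$ in $R$. The coefficients of this relation are the $A_{ii}$ and the $2A_{ik}$.
- If $p=2$ and $r$ is even, then $M'$ is alternating of odd size. So $A=\kappa\kappa^{\mathsf T}$, where $\kappa$ is its vector of Pfaffians. The relation reads $(\sum\kappa_i\xi_i)^2=0$. Hence $\sum\kappa_i\xi_i=0$, and every $\kappa_i$ lies in $J$.
- If $p=2$ and $r$ is odd, a quadratic form in $r$ variables is ordinary exactly when its half-discriminant is nonzero. Here the half-discriminant is obtained by dividing the universal integral polynomial $\xi^{\mathsf T}A\xi$ by $2$. Its coefficient of $\xi_i\xi_k$, for $i<k$, is $A_{ik}$, which therefore lies in $J$. The $A_{ii}$ vanish, being determinants of alternating matrices of odd size.

This proves the claim. Now write $G=\sum_{k=0}^N\omega_kx_k$, and recall that $b_1\xi_i=\sum_{k=0}^NM_{ik}x_k$. These identities express the regular sequence $(G,b_1\xi_1,\dots,b_1\xi_N)$ in terms of the variables. The determinant of the coefficient matrix is
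$$\omega_0\det M'-\sum_{i,k\ge1}\omega_iA_{ik}M_{k0},$$
which lies in $J$ by the claim. By Wiebe's theorem [BH, Corollary 2.3.10], however, such a determinant generates the socle of the Artinian complete intersection $R/J$. It is therefore nonzero in $R/J$, a contradiction. ∎

### 4.3. Proof of the main theorem

*Proof of Theorem 1.1.* The formula is Proposition 2.2. Proposition 2.3 gives (i), and it also gives (ii) and (iii) unless all $d_i=1$ and $n\ge0$. Assume that we are in this remaining case. Then $X$ is not linear.

The map $\pi$ is generically injective by Proposition 3.8 if $c\ge2$, and by Proposition 3.1 if $c=1$ and $X$ is a complete intersection. So $K(W)/K(D)$ is purely inseparable, which proves (ii).

In case (iii), number the $G_j$ so that $p\nmid b_1$. The unique singular point is ordinary by Proposition 4.1 or 4.2. Hence $\mu=\mu_0$. ∎

*Proof of Theorem 1.2.* The forms $\sum_ix_iP_i^q$ of degree $a_j$ make up a very ample linear system, since they include $x_i\ell^{b_j}$ for every linear form $\ell$. General forms $G_j=\sum_ix_iP_{ij}^q$ therefore define a smooth $X$. Its linear sections have equations of the same shape, so we may take $c=1$ and $r=n+1$.

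Work in an affine chart at a point $u\in X$. The tangent hyperplane $\sum_jy_j\,dG_j(u)$ restricts to $X$ as
$$f=\sum_{i,j}y_jx_i\big(P_{ij}(u)-P_{ij}(x)\big)^q.$$
So $f$ lies in the ideal generated by the $q$-th powers of local parameters at $u$. This ideal is stable under derivations and has colength $q^{n+1}$. Hence $\mu\ge q^{n+1}$. The argument applies in particular to the Fermat hypersurface.

Now let $X$ be any smooth hypersurface of degree $a_1$, and reduce again to $c=1$. By Theorem 1.1, $\mu$ is a power of $p$ dividing $\nu_1=a_1b_1^{n+1}$. As $p\nmid a_1$, it divides $q^{n+1}$. ∎

### 4.4. Specialization of the discriminant

*Proof of Theorem 1.5.* Over $K$, the polynomial $\Delta_{\mathbb Z}$ vanishes exactly at the systems that do not define a smooth complete intersection [Ben, §4.4]. So the zero set of $\Delta_{\mathbb Z}(G,\cdot)$ is the irreducible hypersurface $D$, and this polynomial is a nonzero constant times a power of $\Delta$.

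By [Ben, Théorème 1.3] in characteristic $0$, its degree in $F_i$ is the number $\nu_i$ given by (1). The exponent is therefore $\nu_i/\deg_i=\mu$, and Theorem 1.1 gives the remaining assertions. ∎

## References

[ALS] H. Abo, R. Lazarsfeld and G. G. Smith, *Ramification and discriminants of vector bundles and a quick proof of Bogomolov's theorem*, preprint, 2022.

[Bei] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. 22 (2016), 1797–1819.

[Ben] O. Benoist, *Degrés d'homogénéité de l'ensemble des intersections complètes singulières*, Ann. Inst. Fourier 62 (2012), 1189–1214; arXiv:1009.0704.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge University Press, 1998.

[GKZ] I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, *Discriminants, resultants, and multidimensional determinants*, Birkhäuser, 1994.

[Kaj] H. Kaji, *On the Gauss maps of space curves in characteristic $p$*, Compositio Math. 70 (1989), 177–197.

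[Kat] N. Katz, *Pinceaux de Lefschetz : théorème d'existence*, SGA 7 II, Exposé XVII, Lecture Notes in Math. 340, Springer, 1973.

[KP] S. Kleiman and R. Piene, *On the inseparability of the Gauss map*, Contemp. Math. 123 (1991), 107–129.

[No] A. Noma, *Stability of Frobenius pull-backs of tangent bundles and generic injectivity of Gauss maps in positive characteristic*, Compositio Math. 106 (1997), 61–70.

[Pa] R. Pardini, *Some remarks on plane curves over fields of finite characteristic*, Compositio Math. 60 (1986), 3–17.

[Za] F. L. Zak, *Tangents and secants of algebraic varieties*, Transl. Math. Monographs 127, American Mathematical Society, 1993.
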